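\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{notat}[equation]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
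\newcommand{\tf}{\mathrm{tf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title[Motivic decompositions without projectivity]{The motivic Bia{\l}ynicki-Birula decomposition without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bia{\l}ynicki-Birula decomposition of integral Chow motives does not extend from smooth projective varieties to smooth proper algebraic spaces. In characteristic zero it holds up to dimension three, and it fails in dimension four over every number field. The same example shows that smooth complete varieties admit no decomposition compatible with base change.

We also construct a Moishezon fivefold with a $\CC^*$-action for which the decomposition already fails for integral Hodge structures. The obstruction is an equivariant signature modulo $4$.
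\end{abstract}

\maketitle
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section{Introduction}

\subsection{Motives and fixed loci}

Let $k$ be a field of characteristic zero and $X$ a smooth proper algebraic space over $k$ with an action of $T=\mathbf{G}_m$. Let $F_i$ be the connected components of the fixed locus and $d_i$ the number of positive weights on the normal bundle of $F_i$. In the category of Chow motives with integral coefficients, put
\[
  B(X):=\bigoplus_i M(F_i)(d_i).
\]
When $X$ is projective, there is an isomorphism
\begin{equation}\label{eq:BB}
  M(X)\simeq B(X),
\end{equation}
the \emph{motivic Bia{\l}ynicki-Birula decomposition} (see \cite[Thm.~3.5]{Brosnan}). Its proof orders the attracting cells so that their partial unions are closed. The cells exist for every proper $X$, but such an ordering need not \cite{Jurkiewicz}.

Even so, the cells show that $M(X)$ and $B(X)$ have the same class in the Grothendieck group of Chow motives \cite{GilletSoule,Bittner}. The two motives therefore become isomorphic after adding a common summand, and no additive invariant can tell them apart. This raises the question of whether projectivity is needed in \eqref{eq:BB}. We show that it is (see Subsect.~\ref{ssec:proofA}):

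\begin{thmX}\label{thm:A}
Suppose that $k$ has a Galois extension with group $(\Z/2)^2\times\Z/3$; for example, $k$ may be any number field. Then there is a smooth proper geometrically connected algebraic space $X$ of dimension $4$ over $k$, with a $T$-action, such that:
\begin{enumerate}
\item The motives $M(X)$ and $B(X)$ are not isomorphic.
\item For a cyclic cubic extension $k'/k$, the space $X_{k'}$ is a scheme, and there is no Galois-invariant isomorphism $M(X_{k'})\simeq B(X_{k'})$.
\end{enumerate}
\end{thmX}

In the projective case the isomorphism \eqref{eq:BB} is canonical, being given by the closures of the cells. The second assertion rules out any substitute for this:

\begin{corX}\label{cor:B}
It is impossible to choose isomorphisms \eqref{eq:BB} for all smooth complete $T$-varieties over number fields, compatibly with isomorphisms of varieties and with change of ground field.
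\end{corX}

\subsection{Hodge structures}

The failure persists over the complex numbers, where it can be seen in cohomology. Write $H^n_\tf$ for integral cohomology modulo torsion. Our second result is the following (see Sect.~\ref{sec:hodge}):

\begin{thmX}\label{thm:C}
There is a connected smooth proper algebraic space $X$ of dimension $5$ over $\CC$ (that is, a Moishezon manifold), with a $T$-action, such that the integral Hodge structures
\[
  H^5_\tf(X)\quad\text{and}\quad\bigoplus_i H^{5-2d_i}_\tf(F_i)(-d_i)
\]
are not isomorphic. In particular, $M(X)\not\simeq B(X)$.
\end{thmX}

\subsection{Threefolds}

Cells that cannot be ordered occur already in dimension three. Nevertheless, the dimension in Theorem~\ref{thm:A} is the smallest possible (see Sect.~\ref{sec:three}):

\begin{thmX}\label{thm:D}
Let $X$ be a smooth proper algebraic space of dimension at most $3$ with a $T$-action, over a field of characteristic zero. Then $M(X)\simeq B(X)$.
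\end{thmX}

The examples of Theorems~\ref{thm:A} and \ref{thm:C} are quotients of smooth complete varieties by free actions of $\Z/3$. We do not decide whether a non-canonical isomorphism \eqref{eq:BB} exists for every smooth complete \emph{scheme} of dimension at least $4$. Nor do we obtain a counterexample with rational coefficients.

\subsection{Outline}

In Sect.~\ref{sec:constr} we glue the fourfold from $T$-stable charts. We begin with a conic bundle whose discriminant consists of three conjugate planes, and resolve its singularities according to a cyclic order on the planes. The planes become fixed components with normal bundle $\sO(-1)^{\oplus2}$. We flip them, leaving isolated fixed points with $d_i=1$ and $d_i=3$. All other modifications take place over a curve whose residue fields contain a given biquadratic extension of $k$.

In Sect.~\ref{sec:sign} we compute the signature of the intersection form on an eigenspace of the Galois action on codimension two cycles. A fixed point formula shows that it is $2$ modulo $4$, because of the isolated points. Those points contribute no codimension two cycles to $B(X)$. A determinant argument then shows that \eqref{eq:BB} would make the signature divisible by $4$.

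In Sect.~\ref{sec:hodge} we spread the fourfold out over an elliptic curve and pull back to a very general double cover. Vanishing cycles recover the cohomology of the fibres, with its monodromy, from the Hodge structure of the total space. Sect.~\ref{sec:three}, on threefolds, is independent of the preceding three sections.

\subsection{Related work}

The cells were introduced in \cite{BB1}, and ordered for projective varieties in \cite{BB2}. For algebraic spaces they are constructed in \cite{Drinfeld,AHR}. The isomorphism \eqref{eq:BB} is due to del Ba\~no \cite{delBano} rationally and to Brosnan \cite{Brosnan} integrally, the latter using \cite{Karpenko,CGM}. The formulas for Betti and Hodge numbers of compact K\"ahler manifolds go back to \cite{Frankel,CarrellSommese,Fujiki}. For complete varieties with finite fixed locus, Gonzales and Lowen \cite{GonzalesLowen} have recently shown that the cells can be ordered exactly when the graph of orbits has no directed cycle.

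Making locally different choices of resolution, and then dividing by a finite group, is the idea behind Hironaka's examples \cite[App.~B, \S3]{Hartshorne}. Failures of cancellation and of unique decomposition are known for abelian varieties \cite{Shioda} and for integral motives \cite{ChernousovMerkurjev}, respectively. The algebraic phenomenon underlying our example is that of Swan modules \cite{Swan}: a module over a group ring may fail to be free although it agrees with a free module after adding a trivial one to both.

\subsection{Conventions}\label{ssec:conv}

\begin{itemize}[leftmargin=1.5em]
\item Fields have characteristic zero. A \emph{space} is a separated algebraic space of finite type over a field. A \emph{variety} is an integral space which is a scheme.

\item We use the intersection theory of \cite{Fulton}, which applies to spaces by \cite[\S6.1]{EdidinGraham}. Motives are covariant: for $W$ and $W'$ smooth and proper, with $W$ equidimensional,
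\[
 \Hom(M(W)(a),M(W')(b))=\CH_{\dim W+a-b}(W\times W').
\]

\item For a smooth proper $T$-space $X$, we write $X_i^+$ and $X_i^-$ for the cells of points with limit in $F_i$ as $t\to0$ and as $t\to\infty$. They are affine space bundles over the smooth space $F_i$, and $X_i^+$ has rank $d_i$. For either sign, the maps $X_i^\pm\to X$ are monomorphisms whose images partition $X$ (see \cite{Drinfeld}, \cite[\S5]{AHR}). In particular, in $K_0(\mathrm{Var}_k)$ we have
\begin{equation}\label{eq:K0}
  [X]=\sum_i\,[F_i\times\mathbf{A}^{d_i}].
\end{equation}

\item \emph{Weak factorization} means the following statement \cite[Thm.~0.3.1]{AKMW}. A birational map of smooth proper spaces over $k$ which is an isomorphism on an open subspace is a composite of blow-ups and blow-downs with smooth centres disjoint from that subspace. Moreover, each intermediate space maps to the source or to the target.
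\end{itemize}

\section{A fourfold with prescribed fixed locus}\label{sec:constr}

\subsection{Statement}

\begin{notat}\label{notat:fields}
Fix a biquadratic extension $E=k(\sqrt a,\sqrt b)$ with Galois group $V$, and a cyclic cubic extension $k'/k$ with Galois group $\Gamma=\langle\rho\rangle$. Let $K=Ek'$ and $G=\mathrm{Gal}(K/k)=V\times\Gamma$. We call a space over $k$ \emph{induced} if it admits a $k$-morphism to $\Spec E$.
\end{notat}

\begin{thm}\label{thm:fourfold}
There is a smooth proper geometrically connected $T$-space $X$ of dimension $4$ over $k$, with $X_{k'}$ a scheme, whose fixed components are as follows:
\begin{enumerate}
\item Two copies of $\Spec k'$, with $d_i=1$ and $d_i=3$.
\item Two threefolds, each obtained from $Q=\PP(\sO\oplus\sO(6))\to\PP^2_k$ by blow-ups and blow-downs with smooth induced centres.
\item Finitely many induced spaces.
\end{enumerate}
\end{thm}

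\subsection{The conic bundle}

Let $s_0,s_1,s_2$ be the coordinates of $\PP^2_k$, and let $m$ be the minimal polynomial of a primitive element of $E/k$. Define forms
\[
  c=s_1^2-as_0^2,\qquad c'=s_2^2-bs_0^2,\qquad \theta=(c')^4\,m(c/c').
\]
Let $\Theta$ be the octic curve $\{\theta=0\}$ and $U$ its complement.

\begin{lem}\label{lem:induced}
Every smooth space over $k$ which maps to $\Theta$ is induced.
\end{lem}
\begin{proof}
By normality it is enough to embed $E$ in every residue field of $\Theta$. At a point where $c'\ne0$, the element $c/c'$ is a root of $m$. At any other point we have $c=c'=0$, so $s_0\neq0$ and both $a$ and $b$ are squares.
\end{proof}

The sextics $f=c^3$ and $g=(\theta-c^4)/c'$ satisfy $\theta=cf+c'g$. Since $m(0)\neq0$, their common zeros are those of $c$ and $c'$. Choose a generator $\xi$ of $k'/k$, and for $j\in\Z/3$ put
\[
  \xi_j=\rho^j(\xi),\qquad z_j=\xi_jf+\xi_j^2g.
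\]
We have $z_i-z_j=(\xi_i-\xi_j)(f+(\xi_i+\xi_j)g)$, so any two of the three differences have the same $k'$-span as $f$ and $g$.

Regard $Q$ as the union of the total space of $\sO(6)$, with fibre coordinate $z$, and a section $Q_\infty$ at infinity. Put $\ell_j=z-z_j$. By the above, we can write
\begin{equation}\label{eq:theta}
  \theta=\lambda_j(\ell_j-\ell_{j+1})+\mu_j(\ell_{j-1}-\ell_{j+1}),
\end{equation}
where $\lambda_j$ and $\mu_j$ are $k'$-linear combinations of $c$ and $c'$. We take $\lambda_j=\rho^j(\lambda_0)$ and $\mu_j=\rho^j(\mu_0)$.

The product $p=\ell_0\ell_1\ell_2$ is a section of $\sO(18)(3Q_\infty)$ which is defined over $k$ and has no zero on $Q_\infty$. Let $\overline Y\to Q$ be the conic bundle
\[
  xy=p\,w^2,
\]
where $x/w$ takes values in $\sO(5)$ and $y/w$ in $\sO(13)(3Q_\infty)$. It is projective and geometrically integral, and smooth outside $\{x=y=0\}$. Let $T$ act by $t\cdot(x:y:w)=(tx:t^{-1}y:w)$. From now on we set $w=1$ in formulas.

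\subsection{The charts}

\begin{constr}\label{constr:charts}
We define four smooth $T$-varieties birational to $\overline Y_{k'}$. The first, $Y_0$, is the part of $\overline Y_{k'}\smallsetminus\{x=y=0\}$ lying over $U$.

For $j\in\Z/3$, let $W_j$ be the total space of $\sO(-1)^{\oplus2}$ over $\PP^2_{k'}$, with fibre coordinates $u_j,v_j$ of weights $1,-1$ and zero section $\Sigma_j$. The formulas
\begin{equation}\label{eq:chart}
  z=z_j+\theta u_jv_j,\qquad x=u_j\ell_{j+1},\qquad y=\theta v_j\ell_{j-1}
\end{equation}
define an equivariant birational morphism $W_j\to\overline Y_{k'}$ over $\PP^2$. Since $\lambda_j$ has degree $2$, the product $\lambda_ju_jv_j$ is an invariant regular function on $W_j$. The other three charts are the open neighbourhoods
\[
  W_j^\circ=\{\lambda_ju_jv_j\ne1\}\supset\Sigma_j .
\]
\end{constr}

\begin{prop}\label{prop:glue}
The charts $Y_0,W_0^\circ,W_1^\circ,W_2^\circ$ glue along their largest common open subsets to a smooth (separated) variety $Y^\circ$ over $k'$. The planes $\Sigma_j$ are disjoint in $Y^\circ$, and the morphism $Y^\circ\to\PP^2_{k'}$ is proper over $U$.
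\end{prop}
\begin{proof}
Let $(\fo,\fm)$ be a valuation ring of the common function field over $k'$, with centre $P$ on $\PP^2_{k'}$. Trivialize $\sO(1)$ near $P$. For separatedness, we must show that if $\fo$ has centres on two charts, then the local rings at these centres coincide. For properness, we must show that $\fo$ has a centre on some chart when $P$ lies over $U$. From \eqref{eq:chart} we have
\begin{equation}\label{eq:three}
  \ell_j=\theta u_jv_j,\qquad
  \ell_{j+1}=\theta u_{j+1}v_{j+1},\qquad
  \ell_{j-1}=\theta u_jv_{j+1}.
\end{equation}

\emph{Step 1: centres on $W_j^\circ$ and $W_{j+1}^\circ$.}
Substitute \eqref{eq:three} into \eqref{eq:theta} and divide by $\theta$. This gives $1\in\lambda_j\fo+\mu_j\fo$, so $c$ and $c'$ do not both vanish at $P$. If $\theta$ were in $\fm$, then all the $\ell_i$ would be in $\fm$ by \eqref{eq:three}. So would $f$ and $g$, and hence $c$ and $c'$. Therefore $\theta$ is a unit.

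Next, \eqref{eq:theta} can be rewritten as
\[
  \theta(1-\lambda_ju_jv_j)=\mu_j\ell_{j-1}-(\lambda_j+\mu_j)\ell_{j+1}.
\]
The left-hand side is a unit, so one of $\ell_{j-1},\ell_{j+1}$ is a unit. In the same way, using $W_{j+1}^\circ$, one of $\ell_{j-1},\ell_j$ is a unit. If $\ell_j$ and $\ell_{j+1}$ are both units, then so is $\ell_{j-1}$ by \eqref{eq:three}. Thus $\ell_{j-1}$ is a unit in every case, and so are $u_j$ and $v_{j+1}$. The formulas
\[
  v_{j+1}=\frac{\ell_{j-1}}{\theta u_j},\quad
  u_{j+1}=\frac{u_j\ell_{j+1}}{\ell_{j-1}},\qquad
  u_j=\frac{\ell_{j-1}}{\theta v_{j+1}},\quad
  v_j=\frac{v_{j+1}\ell_j}{\ell_{j-1}}
\]
show that each of the two local rings contains the other. We also see that the overlap of the two charts meets neither $\Sigma_j$ nor $\Sigma_{j+1}$.

\emph{Step 2: centres on $W_j^\circ$ and $Y_0$.}
The second centre is the image of the first under $W_j\to\overline Y_{k'}$. Here $\theta$ is a unit, as is one of $x$ and $y$. If $x$ is a unit, then so are $u_j$ and $\ell_{j+1}$. Hence $u_j=x/\ell_{j+1}$ and $v_j=\ell_j/(\theta u_j)$ lie in the local ring of $Y_0$. If $y$ is a unit, use $v_j=y/(\theta\ell_{j-1})$ and $u_j=\ell_j/(\theta v_j)$ instead.

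\emph{Step 3: existence of a centre.}
Suppose that $\theta$ is a unit and that the centre of $\fo$ on $\overline Y_{k'}$ is not in $Y_0$. Then $z\in\fo$ and $x,y,p\in\fm$. By \eqref{eq:theta} the $\ell_i$ are not all in $\fm$, so there is a $j$ with $\ell_j\in\fm$ and $\ell_{j-1}$ a unit. Then $v_j=y/(\theta\ell_{j-1})$ and $u_{j+1}=x/\ell_{j-1}$ lie in $\fm$. Since $u_jv_{j+1}$ is a unit, one of $u_j$ and $v_{j+1}$ lies in $\fo$. Accordingly $\fo$ has a centre on $W_j^\circ$ or on $W_{j+1}^\circ$.
\end{proof}

The group $T$ preserves each chart. The element $\rho$ acts semilinearly on the function field, preserving $Y_0$ and permuting the $W_j^\circ$. Thus $T$ and $\Gamma$ have commuting actions on $Y^\circ$.

\subsection{Completion}

\begin{lem}\label{lem:complete}
Let $Z$ be a smooth geometrically connected $T$-variety over a field $L$. Suppose that $\Gamma$ acts compatibly on $Z$ and on $L$ (possibly trivially on $L$), commuting with $T$. Let $Z\to P$ be a $T$-invariant $\Gamma$-equivariant morphism to a projective variety over $L$. Then $Z$ is open in a smooth complete variety to which both actions and the morphism extend.
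\end{lem}
\begin{proof}
By Sumihiro's theorem \cite[Thm.~4.13]{Sumihiro}, $Z$ has a $T$-equivariant completion $Z_1$. Embed $Z$ in $P\times\prod_{\gamma\in\Gamma}\gamma^*Z_1$ using the action of $\Gamma$, and take its closure. Both actions and the morphism extend to this closure. They lift to its functorial resolution \cite[Thm.~3.36]{Kollar}, which is an isomorphism over $Z$.
\end{proof}

If $Z\to P$ is proper over an open subset of $P$, then the completion adds no points over that subset.

\subsection{Proof of Theorem~\ref{thm:fourfold}}

Apply Lemma~\ref{lem:complete} to $Y^\circ\to\PP^2_{k'}$, and let $Y$ be the result. We now flip the planes $\Sigma_j\subset Y$.

Let $\mathbf{G}_m$ act on $\mathbf{A}^5$, with coordinates $(s_0,s_1,s_2,u_j,v_j)$, by the weights $(1,1,1,-1,-1)$. Then $W_j$ is the quotient of $\{s\ne0\}$. Let $W_j'$ be the quotient of $\{(u_j,v_j)\ne0\}$. It is the total space of $\sO(-1)^{\oplus3}$ over a projective line $C_j$. We have $W_j'\smallsetminus C_j=W_j\smallsetminus\Sigma_j$, and the blow-ups of $W_j'$ along $C_j$ and of $W_j$ along $\Sigma_j$ agree.

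The open set $\{\lambda_ju_jv_j\ne1\}\subset W_j'$ contains $C_j$. Glue these three open sets to $Y\smallsetminus\bigcup_j\Sigma_j$ along the $W_j^\circ\smallsetminus\Sigma_j$. The resulting smooth scheme $X'$ receives a proper surjection from the blow-up of $Y$ along $\bigcup_j\Sigma_j$, so it is separated and proper over $k'$. It inherits the actions of $T$ and $\Gamma$. The quotient $X=X'/\Gamma$ is a smooth proper space over $k$ with $X_{k'}=X'$.

The fixed locus of $W'_j$ consists of two points of $C_j$. At the first, the coordinates $s_iu_j$ and $v_j/u_j$ have weights $(1,1,1,-2)$. At the second, $s_iv_j$ and $u_j/v_j$ have weights $(-1,-1,-1,2)$. These give the components (i).

The remaining fixed components are those of $Y/\Gamma$ other than the image of the $\Sigma_j$. They map to $\PP^2_k$, and those lying over $\Theta$ are induced by Lemma~\ref{lem:induced}. The fixed locus of $W_j^\circ$ is $\Sigma_j$, and that of $Y_0$ consists of the sections $(1:0:0)$ and $(0:1:0)$ of the conic bundle. Hence there are exactly two further components, each isomorphic to $Q$ over $U$. Apply weak factorization to these isomorphisms. All intermediate spaces map to $\PP^2_k$ and all centres lie over $\Theta$, so the centres are induced. \qed

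\section{The signature obstruction}\label{sec:sign}

We keep Notation~\ref{notat:fields}.

\subsection{Statement}

A \emph{pair} consists of two $\Z[G]$-lattices $A,A'$ and a $G$-invariant bilinear pairing $A\times A'\to\Z$ which is perfect after tensoring with $\Q$.

\begin{constr}\label{constr:A}
For a smooth proper space $W$ over $k$ of pure dimension $n$, we define $\Z[G]$-lattices $A^p(W)$ in two settings.
\begin{enumerate}[label=(\alph*)]
\item The field $k$ is arbitrary, and $A^p(W)$ is $\CH^p(W_K)$ modulo numerical equivalence.
\item The field $k$ is the function field of a smooth complex curve $S$. Spread $W$ out to a smooth proper family over a dense open $S^\circ\subset S$ over which $K$ is unramified. Let $\sH^q(W)$ be the local system formed by the groups $H^q_\tf$ of the fibres. Then $A^p(W)$ is the group of sections of $\sH^{2p}(W)$ over the $G$-cover of $S^\circ$ with function field $K$. It does not depend on $S^\circ$.
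\end{enumerate}
In both settings the intersection pairing makes
\[
  \sA^p(W):=(A^p(W),A^{n-p}(W))
\]
a pair. In (b), this follows from Poincar\'e duality and semisimplicity of the rational monodromy representation \cite[Thm.~4.2.6]{HodgeII}, applied to a smooth projective modification of $W$.
\end{constr}

\begin{thm}\label{thm:pairs}
Let $X$ be as in Theorem~\ref{thm:fourfold}. In either setting, the pairs $\sA^2(X)$ and $\bigoplus_i\sA^{2-d_i}(F_i)$ are not isomorphic.
\end{thm}

The proof is the same in the two settings.

\subsection{A fixed point formula}

Let $\omega=e^{2\pi i/3}$. Given a pair, extend its pairing to a sesquilinear pairing $h$ on the complexifications. Eigenspaces for distinct characters of $G$ are orthogonal under $h$.

\begin{defn}
If $W$ has even dimension $2p$, let $\sigma(W)$ be the signature of the hermitian form $h$ on the $\omega$-eigenspace of $\rho$ in $A^p(W)\otimes\CC$. If $W$ has odd dimension, let $\sigma(W)=0$.
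\end{defn}

For example, $A^0(\Spec k')=\Z[\Gamma]$ with its standard form, so $\sigma(\Spec k')=1$.

\begin{prop}\label{prop:fix}
For every connected smooth proper $T$-space $X$ over $k$, we have $\sigma(X)=\sum_i(-1)^{d_i}\sigma(F_i)$.
\end{prop}
\begin{proof}
Consider a hermitian form on $H_0\oplus\dots\oplus H_r$ such that $H_i\perp H_j$ for $i+j<r$, and $H_i$ pairs perfectly with $H_{r-i}$. The sum of the $H_i$ with $2i<r$ is isotropic. Hence the signature is that of $H_{r/2}$ if $r$ is even, and zero if $r$ is odd.

Let $D\to Z$ be the projectivization of a vector bundle of rank $c$ on a smooth proper space. The observation applies to the decomposition by powers of $\zeta=c_1(\sO(1))$. It gives $\sigma(D)=\sigma(Z)$ for $c$ odd, and $\sigma(D)=0$ for $c$ even.

Next let $\widetilde W$ be the blow-up of $W$ along a smooth centre $Z$ of codimension $c$, with exceptional divisor $D$. We have
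\begin{equation}\label{eq:blowup}
  A^p(\widetilde W)=A^p(W)\oplus\bigoplus_{i=1}^{c-1}A^{p-i}(Z),
\end{equation}
where a class $\alpha$ in the $i$th summand maps to the push-forward of $\zeta^{i-1}\alpha$ from $D$. Classes from $W$ are orthogonal to classes from $Z$. The summands $i$ and $j$ pair to zero if $i+j<c$, and by minus the pairing of $Z$ if $i+j=c$. So $\sigma(\widetilde W)-\sigma(W)$ is $-\sigma(Z)$ for $c$ even, and $0$ for $c$ odd. In both cases
\[
  \sigma(\widetilde W)-\sigma(D)=\sigma(W)-\sigma(Z).
\]

By \cite[Thm.~3.1]{Bittner}, the group $K_0(\mathrm{Var}_k)$ is generated by smooth projective varieties subject to these blow-up relations. Thus $\sigma$ defines a homomorphism $K_0(\mathrm{Var}_k)\to\Z$. By weak factorization and induction on dimension, its value on the class of any connected smooth proper space $W$ is $\sigma(W)$. For $d\geq1$, its value on $[F\times\mathbf{A}^d]=[F\times\PP^d]-[F\times\PP^{d-1}]$ is $(-1)^d\sigma(F)$. Now use \eqref{eq:K0}.
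\end{proof}

\subsection{Regular pairs}

Put $R=\Z[\omega]$ and $\Lambda=R[V]$. For a $\Z[G]$-lattice $A$, consider the $\Lambda$-module
\[
  L(A)=\{\alpha\in A\otimes R : \rho\alpha=\omega\alpha\}.
\]
A pair $(A,A')$ gives a sesquilinear pairing
\[
  H:L(A)\times L(A')\to\Lambda,\qquad H(\alpha,\beta)=\sum_{g\in V}h(\alpha,g\beta)\,g.
\]

\begin{defn}
A pair is \emph{regular} if $L(A)$ and $L(A')$ are free $\Lambda$-modules and the determinant of $H$ lies in $\Q(\omega)^\times\cdot\Lambda^\times$. The last condition does not depend on the choice of bases.
\end{defn}

\begin{lem}\label{lem:regular}\leavevmode
\begin{enumerate}
\item If two of the pairs $\sA_1$, $\sA_2$, $\sA_1\oplus\sA_2$ are regular, then so is the third.
\item If $W$ is induced, then every $\sA^p(W)$ is regular, and $4$ divides $\sigma(W)$.
\item If $\widetilde W\to W$ is a blow-up with smooth induced centre, then $\sA^p(\widetilde W)$ is regular if and only if $\sA^p(W)$ is.
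\end{enumerate}
\end{lem}
\begin{proof}
The ring $\Lambda$ is commutative and noetherian of dimension one, so stably free $\Lambda$-modules are free. Since determinants multiply in direct sums, this proves (i).

If $W$ is induced, then $W_K$ is a disjoint union of four pieces. Each is stable under $\Gamma$, and $V$ permutes them simply transitively. Thus $\sA^p(W)$ is the orthogonal sum of the four translates of a $\Gamma$-stable summand $(A_0,A_0')$. The translates contribute equally to $\sigma(W)$. Since $R$ is a principal ideal domain, $L(A_0)$ and $L(A_0')$ have $R$-bases. These are $\Lambda$-bases for the whole pair, in which $H$ has entries in $R$. This proves (ii).

In \eqref{eq:blowup}, the orthogonal complement of $\sA^p(W)$ decomposes in the same way, according to the four disjoint pieces of $Z_K$. It is therefore regular, and (iii) follows from (i).
\end{proof}

\begin{prop}\label{prop:four}
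If $W$ has dimension $2p$ and $\sA^p(W)$ is regular, then $4$ divides $\sigma(W)$.
\end{prop}
\begin{proof}
We first recall that $\Lambda^\times=R^\times\times V$, a case of Higman's theorem \cite{Higman}. If $u=\sum u_gg$ is a unit, then $\chi(u)\in R^\times$ has absolute value one for each of the four characters $\chi$ of $V$. So $\sum_g|u_g|^2=\frac14\sum_\chi|\chi(u)|^2=1$, and exactly one $u_g$ is nonzero.

Choose a basis $\alpha_1,\dots,\alpha_m$ of $L(A^p(W))$ and use it on both sides of the pairing. By regularity, $\det H=\delta g$ with $\delta\in\Q(\omega)^\times$ and $g\in V$. Let $e_\chi\in\Q[V]$ be the idempotent of $\chi$. The vectors $e_\chi\alpha_i$ form a basis of the $(\chi,\omega)$-eigenspace, and
\[
  \chi(H(\alpha_i,\alpha_j))=4\,h(e_\chi\alpha_i,e_\chi\alpha_j).
\]
Thus $h$ has Gram determinant $4^{-m}\chi(g)\delta$ on this eigenspace. In particular $\delta$ is real. As $V\simeq(\Z/2)^2$, we have $\prod_\chi\chi(g)=1$, so the product of the four determinants is positive. The $\omega$-eigenspace therefore has dimension $4m$ and even negative index $\nu$. Its signature $4m-2\nu$ is divisible by $4$.
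\end{proof}

\subsection{Proof of Theorems~\ref{thm:pairs} and \ref{thm:A}}\label{ssec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We go through the components listed in Theorem~\ref{thm:fourfold}. For the two of type (i), the pair $\sA^{2-d_i}(F_i)$ is zero, and $(-1)^{d_i}\sigma(F_i)=-1$. For those of type (ii), we have $\sigma(F_i)=0$ because the dimension is odd. Their pairs are regular by Lemma~\ref{lem:regular}(iii), since $\Gamma$ acts trivially on $A^*(Q)$. Those of type (iii) are covered by Lemma~\ref{lem:regular}(ii).

Hence $\bigoplus_i\sA^{2-d_i}(F_i)$ is regular, while $\sigma(X)\equiv2\pmod4$ by Proposition~\ref{prop:fix}. By Proposition~\ref{prop:four}, the pair $\sA^2(X)$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
To a motive $M$ over $k$, attach the groups $\Hom(M_K,\Z(2))$ and $\Hom(\Z(2),M_K)$, paired by composition, and divide each by the kernel of the pairing. For $M(X)$ and $B(X)$ this gives the two pairs of Theorem~\ref{thm:pairs}, in setting (a). A $\Gamma$-invariant isomorphism $M(X_{k'})\simeq B(X_{k'})$ becomes $G$-invariant over $K$, and so would identify these pairs. This proves (ii), which implies (i) and Corollary~\ref{cor:B}.
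\end{proof}

\section{Hodge structures}\label{sec:hodge}

\subsection{Statement}

Let $S$ be a complex elliptic curve and $\sX$ a connected smooth proper complex $T$-space with a $T$-invariant surjection $\sX\to S$. Denote its fixed components by $\sF_i$. Choose a dense open $S^\circ\subset S$ over which $\sX$, the $\sF_i$, and some smooth projective modifications of these spaces are all smooth (possibly empty). On $S^\circ$ we have the local systems
\[
  \sH=\sH^4(\sX),\qquad \sH'=\bigoplus_i\sH^{4-2d_i}(\sF_i)
\]
of fibrewise cohomology modulo torsion.

Let $C\to S$ be a double cover branched at four points of $S^\circ$. Then $\sX_C=\sX\times_SC$ is smooth, with fixed locus $\coprod_i\sF_{i,C}$. Put
\[
  H=H^5_\tf(\sX_C),\qquad H'=\bigoplus_iH^{5-2d_i}_\tf(\sF_{i,C})(-d_i).
\]

\begin{prop}\label{prop:transfer}
If $C\to S$ is very general and the integral Hodge structures $H$ and $H'$ are isomorphic, then $\sH\simeq\sH'$.
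\end{prop}

\subsection{Vanishing cycles}

By an \emph{arc} we mean a smoothly embedded interval $a\subset S^\circ$ which joins two branch points and avoids the other two. Its preimage in $C$ is a circle $\delta_a$, which we orient. The family $\sX$ is differentiably trivial near $a$, say with fibre $\sX_a$. So the preimage of $\delta_a$ in $\sX_C$ is a real hypersurface $\delta_a\times\sX_a$.

Write $\sH_a=H^4_\tf(\sX_a)$ for the group of sections of $\sH$ over $a$. Define
\[
  r_a:H\to\sH_a,\qquad i_a:\sH_a\to H
\]
as follows. The map $r_a$ restricts to the hypersurface and integrates over $\delta_a$. The map $i_a$ pulls back to the hypersurface and applies the Gysin map. The $\sF_i$ give maps $r_a'$ and $i_a'$ for $H'$ and $\sH'$ in the same way. The following facts hold for both sets of maps, with the same signs.

\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Call two arcs $a,b$ \emph{adjacent} if they meet only at one common endpoint, and their union is smooth there. Then $\delta_a$ and $\delta_b$ meet transversally in one point, so the two hypersurfaces meet transversally in one fibre. Hence $r_bi_a$ is, up to sign, the identification $\sH_a\simeq\sH_b$ at the common endpoint. Every arc has an adjacent arc, so $i_a$ is injective and $r_a$ is surjective.

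\item\label{V2} The half twist exchanging the endpoints of $a$ lifts to the Dehn twist of $C$ along $\delta_a$. The corresponding monodromy of $\sX_C$ is the product of this twist with the identity of $\sX_a$ over an annulus, and is the identity elsewhere. By the Picard--Lefschetz formula for the annulus, it acts on $H$ as $\id\pm i_ar_a$. Moreover $r_ai_a=0$, since $\delta_a$ can be pushed off itself.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:transfer}}

The double covers form a family over a smooth connected variety $\sP$. Its points consist of a line bundle of degree $2$ on $S$ and a section of its square with four distinct zeros in $S^\circ$. The groups $H$ and $H'$ form variations of Hodge structure over $\sP$. These are polarizable, since they embed rationally in the variations given by the projective modifications.

At a very general point of the base of a polarizable integral variation, every Hodge class is fixed by a subgroup of finite index in the fundamental group (see \cite[Prop.~7.5]{DeligneK3}). We apply this to an isomorphism $\phi:H\to H'$, viewed as a Hodge class in $\Hom(H,H')$.

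The space $\sP$ is a $\CC^*$-bundle over a finite covering of the configuration space of four points in $S^\circ$. Hence a power of any half twist lifts to a loop in $\sP$. Its monodromy on $C$ is a power of the Dehn twist, up to the covering involution, which disappears on squaring. By \ref{V2}, we obtain for every arc $a$
\[
  \phi\, i_ar_a=i_a'r_a'\,\phi .
\]
Comparing images and using \ref{V1}, we get a unique isomorphism $\phi_a:\sH_a\to\sH'_a$ with $\phi i_a=i'_a\phi_a$. The same equation then gives $r'_a\phi=\phi_ar_a$. If $a$ and $b$ are adjacent, then
\[
  \phi_br_bi_a=r'_b\phi\, i_a=r'_bi'_a\phi_a,
\]
so $\phi_a$ and $\phi_b$ agree at the common endpoint.

Choose a closed disc in $S^\circ$ whose interior contains the four branch points, and an arc $a$ in its interior. The group $\pi_1(S^\circ)$ is generated by smooth simple closed curves which meet the disc in an interval. Inside the disc, reroute each of them so that it contains $a$ and exactly one further branch point. It is then a union of three pairwise adjacent arcs, and the three isomorphisms glue along it. So $\phi_a$ commutes with the monodromy of each generator, and extends to an isomorphism $\sH\simeq\sH'$. \qed

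\subsection{Proof of Theorem~\ref{thm:C}}

Let $k=\CC(S)$. Let $E$ be the extension given by multiplication by $2$ on $S$, and $k'$ the one given by an isogeny $S'\to S$ of degree $3$. Take $X$ as in Theorem~\ref{thm:fourfold}.

Spread $X_{k'}$ out to a smooth proper scheme over a $\Gamma$-stable open subset of $S'$, with its actions of $T$ and $\Gamma$. Lemma~\ref{lem:complete}, with $L=\CC$, extends it to a smooth complete variety mapping to $S'$. The group $\Gamma$ acts freely on this variety, since it does so on $S'$. The quotient is a smooth proper complex $T$-space $\sX\to S$ with generic fibre $X$.

Let $C\to S$ be very general, and suppose that $H\simeq H'$ for the connected fivefold $\sX_C$. Then Proposition~\ref{prop:transfer} gives $\sH^4(X)\simeq\bigoplus_i\sH^{4-2d_i}(F_i)$. Take sections of these local systems and of their duals over the $G$-cover. By Poincar\'e duality, we get an isomorphism of the two pairs of Theorem~\ref{thm:pairs} in setting (b). This is a contradiction. \qed

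\section{Threefolds}\label{sec:three}

\subsection{The cell correspondences}

Let $X$ be a connected smooth proper space with a nontrivial $T$-action. The \emph{sink} is the fixed component whose cell $X_i^-$ is open, and the \emph{source} is the one whose cell $X_i^+$ is open. We call the other components \emph{inner}. The closures of $X_i^+$ in $F_i\times X$ and of $X_i^-$ in $X\times F_i$ define morphisms
\[
  \alpha_i:M(F_i)(d_i)\to M(X),\qquad \beta_i:M(X)\to M(F_i)(d_i).
\]
Inverting the action exchanges them, up to transposition. We will prove Theorem~\ref{thm:D} by correcting these morphisms. The corrections come from the following statement, valid in any dimension.

\begin{prop}\label{prop:lift}
The map $(\beta_i):\CH_1(X)\to\bigoplus_{d_i=1}\CH_0(F_i)$ is surjective.
\end{prop}
\begin{proof}
Let $O$ be the open cell of the sink and $D$ its complement. The divisorial components of $D$ are the closures of the $X_i^-$ with $d_i=1$. Fix such an $i$. Choose a dense $T$-stable open $D^\circ\subset X_i^-$, open in $D$, which lies in the schematic locus of $X$ and avoids the closures of the other cells in $D$. Shrink it so that over $D^\circ$ the cycle $\beta_i$ is the graph of the limit map.

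Zero-cycles on $F_i$ can be moved into the image of $D^\circ$, and the nonempty fibres of $D^\circ\to F_i$ are open in affine spaces. So $\CH_0(F_i)$ is generated by closed points $c$ which lift to points $x\in D^\circ$ with the same residue field. We must find a $1$-cycle sent to $[c]$ by $\beta_i$ and to zero by the other $\beta_j$ with $d_j=1$. By base change and push-forward, we may assume that $x$ is rational.

If $F_i$ is the source, we may take $x$ general. The closure of the orbit leaving $x$ then meets $D$ only at $x$, transversally, and is the required cycle.

Otherwise, choose a smooth projective curve $C$, a map $\gamma:C\to X$ and a rational point $y$ such that $\gamma(y)=x$ and $\gamma$ is transverse to $D$ at $y$. Blow up points of $\PP^1\times C$ to turn $(t,y')\mapsto t\cdot\gamma(y')$ into a morphism $\mu:\Sigma\to X$. Let $\Sigma_0$ and $\Sigma_\infty$ be the strict transforms of the sections $t=0$ and $t=\infty$. Then $\mu(\Sigma_\infty)$ lies in the sink, and $\mu^{-1}(D)$ lies in the union of $\Sigma_0$ and finitely many fibres of $\Sigma\to C$.

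Let $\Phi$ be the fibre over $y$. Let $\Phi_\infty$ be its component meeting $\Sigma_\infty$, and $\Phi_1$ the strict transform of $\PP^1\times\{y\}$. These are distinct, because $\Phi_1$ lies in $\mu^{-1}(D)$ and $\Phi_\infty$ does not. As $\Phi_\infty$ has multiplicity one, the other geometric components of $\Phi$ can be blown down successively, so their intersection matrix is unimodular. There is thus a unique combination $Z$ of them having degree $1$ on $\Phi_1$ and degree $0$ on every component other than $\Phi_1$ and $\Phi_\infty$. By uniqueness it is defined over $k$. Subtract a multiple of $\Phi$ to make $Z$ disjoint from $\Sigma_0$. The components of $\Phi$ have genus zero, so $\sO(Z)$ is now trivial on every irreducible curve in $\mu^{-1}(D)$ except $\Phi_1$.

For $d_j=1$, the correspondence $\beta_j\circ\mu$ is represented by a $1$-cycle on $\mu^{-1}(D)\times F_j$. Only its components dominating $\Phi_1$ can act nontrivially on $Z$. The map $\mu$ is transverse to $D^\circ$ at the generic point of $\Phi_1$. Hence there is no such component if $j\ne i$, and if $j=i$ there is only $\Phi_1\times\{c\}$, with multiplicity one. So $\mu_*Z$ is the required cycle.
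\end{proof}

\subsection{Inner curves}

Now let $X$ have dimension $3$. An inner component is either a point with $d_i\in\{1,2\}$, or a curve with one positive and one negative normal weight. For inner curves, write $i\to j$ if $X_i^+$ and $X_j^-$ have the same generic point in $X$.

\begin{lem}\label{lem:acyclic}
The relation $\to$ has no cycles (including those of length one).
\end{lem}
\begin{proof}
Suppose given a cycle, indexed by $\Z/n$. Let $v_i$ be the valuation of $k(X)$ defined by $X_i^+$, so that $v_{i-1}$ is the one defined by $X_i^-$.

At a geometric point of $F_i$, choose formal coordinates $r,s,q$ of weights $a_i>0$, $-b_i<0$ and $0$. Then $X_i^+=\{s=0\}$ and $X_i^-=\{r=0\}$, and these are the only $T$-stable irreducible formal surfaces containing $F_i$. So at a general point of $F_i$, a nonzero rational eigenfunction $\varphi$ of weight $e$ is a monomial in $r,s$ times a unit. This gives
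\[
  a_iv_{i-1}(\varphi)-b_iv_i(\varphi)=e .
\]

The invariant fields of $X$ and $X_1^+$ have transcendence degrees $2$ and $1$. Hence there is a nonzero invariant function $\psi$ with $v_1(\psi)>0$. The formula shows that $a_iv_{i-1}(\psi)=b_iv_i(\psi)>0$ for all $i$. For $\varphi$ of positive weight, it follows that
\[
  v_{i-1}(\varphi)/v_{i-1}(\psi)>v_i(\varphi)/v_i(\psi)
\]
for all $i\in\Z/n$, which is impossible.
\end{proof}

Group the summands as $B(X)=B_-\oplus B_\circ\oplus B_+$, corresponding to the sink, the inner components and the source. We group the $\alpha_i$ and $\beta_i$ in the same way. Say that a morphism has \emph{type $n$} if it factors through $M(P)(n)$ for some finite \'etale $k$-scheme $P$.

\begin{lem}\label{lem:inner}
We have $\beta_\circ\alpha_\circ=u+v+w$, where $u$ is an automorphism of $B_\circ$, $v$ has type $1$ and $w$ has type $2$.
\end{lem}
\begin{proof}
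A matrix entry whose source or target comes from a point has type $1$ or $2$. So we may take $u$ to be the identity on those summands, and consider only entries $\beta_j\alpha_i\in\CH_1(F_i\times F_j)$ between curves. Such an entry is supported on the locus of $(c,c')$ for which the fibre of $\alpha_i$ over $c$ meets the fibre of $\beta_j$ over $c'$.

Let $(c,c')$ be a geometric point of this locus lying over the generic points of both curves. The two fibres are the closures of the orbit leaving $c$ and of the orbit arriving at $c'$. Their intersection is closed and $T$-stable, so it contains a fixed point. Thus either $c=c'$, or the two orbits coincide, or the first orbit ends where the second begins.

In the second case, $i\to j$. In the third, the common point lies on an inner component $F_l$, and $X_l^-$ and $X_l^+$ contain the generic points of the surfaces $X_i^+$ and $X_j^-$. Since $\dim X=3$, the component $F_l$ cannot be a point, so $i\to l\to j$. In each case $c'$ is determined by $c$. By Lemma~\ref{lem:acyclic}, only the first case occurs when $i=j$. It contributes the diagonal with multiplicity one, as $X_i^+$ and $X_i^-$ are transverse along $F_i$.

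The components dominating both factors therefore form a unitriangular matrix, for any total order refining $\to$. This defines $u$. Every other component lies over a closed point of $F_j$ or of $F_i$, and has type $1$ or $2$ accordingly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Smooth proper spaces of dimension at most $2$ are projective. So we may assume that $X$ is connected of dimension $3$ and that the action is nontrivial.

\emph{Step 1: $B(X)$ is a summand of $M(X)$.}
Since the cells $X^-$ of the sink and $X^+$ of the source are open, we have
\[
  \beta_-\alpha_-=\id,\quad \beta_+\alpha_+=\id,\quad
  \beta_\circ\alpha_-=0,\quad\beta_+\alpha_-=0,\quad\beta_+\alpha_\circ=0.
\]
Take $u,v,w$ as in Lemma~\ref{lem:inner}. For $L/k$ finite we have
\[
  \Hom(M(\Spec L)(1),M(F_i)(d_i))=\CH_{1-d_i}(F_{i,L}).
\]
Hence Proposition~\ref{prop:lift}, applied over such fields, gives a morphism $\tilde v:B_\circ\to M(X)$ of type $1$ with $\beta_\circ\tilde v=v$ and $\beta_+\tilde v=0$. Applying it to the inverse action and transposing, we get $\tilde w:M(X)\to B_\circ$ of type $2$ with $\tilde w\alpha_\circ=w$ and $\tilde w\alpha_-=0$.

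There are no nonzero morphisms $M(P)(1)\to M(P')(2)$ for $P,P'$ finite \'etale, so $\tilde w\tilde v=0$. Therefore
\[
  (\beta_\circ-\tilde w)(\alpha_\circ-\tilde v)=u.
\]
Put $\alpha=(\alpha_-,\alpha_\circ-\tilde v,\alpha_+)$ and $\beta=(\beta_-,\beta_\circ-\tilde w,\beta_+)$. Then $\beta\alpha$ is block triangular with diagonal $(\id,u,\id)$, and hence invertible. Thus $M(X)\simeq B(X)\oplus N$, where $N$ is the image of a projector $\pi$ with $\pi\alpha=0$ and $\beta\pi=0$.

\emph{Step 2: $N$ is a summand of the twisted motive of a curve.}
We use the argument of Bloch and Srinivas \cite{BlochSrinivas}. Over any extension $L$ of $k$, a zero-cycle on $X_L$ can be moved into an open cell, and then along orbits into the sink or the source. So $\pi$ and its transpose $\pi^t$ both annihilate $\CH_0(X_L)$.

Taking $L=k(X)$, we see that $\pi$ is supported on $D\times X$ for a proper closed subspace $D\subset X$. By resolution and noetherian induction, there is a smooth projective surface $S$, possibly disconnected, with a map $\iota:S\to D$ through which every field-valued point lifts. Then $\pi$ factors through $\iota^t:M(X)\to M(S)(1)$. Being idempotent, it also factors through $\iota^t\pi\in\CH_2(X\times S)$.

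The restriction of $\iota^t\pi$ to a generic point $\eta$ of $S$ is $\pi^t(\iota(\eta))=0$. Hence $\iota^t\pi$ is supported over a curve in $S$. By the same lifting argument, it factors through $M(C)(1)$ for a smooth projective curve $C$, possibly disconnected. So $N(-1)$ is the image of an idempotent $e\in\CH_1(C\times C)=\Pic(C\times C)$.

\emph{Step 3: $N=0$.}
By \eqref{eq:K0} and additivity of virtual Betti numbers, $M(X)$ and $B(X)$ have the same $\ell$-adic Betti numbers. So $e$ is homologically trivial. Over $\bar k$, its restriction to each connected component of $C\times C$ is then a sum of pull-backs of degree zero divisors from the two factors. The composite of two such correspondences is zero, so $e_{\bar k}=e_{\bar k}^2=0$. The Picard group of a proper scheme injects into that of its base change to $\bar k$. Thus $e=0$ and $M(X)\simeq B(X)$. \qed

\end{document}
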